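\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{mainresult}{Main Result}
\newtheorem*{interpretation}{Interpretation}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\BK}{\mathbb K}
\newcommand{\addset}{\mathcal A}
\newcommand{\outset}{\mathcal R^+}
\newcommand{\hJ}{\hat J}
\newcommand{\htau}{\hat\tau}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Jack L-R Coefficients and the Leibniz Rule]
{Jack Littlewood-Richardson Coefficients and \\ the Leibniz Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mickler's sum-product identity for Jack
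Littlewood-Richardson coefficients. Its two sides are bilinear forms on
symmetric functions. We check that both are invariant under one family of
first-order differential operators, and this forces them to agree. The only
inputs are the one-box Pieri rule and the Laplace-Beltrami eigenvalue equation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\eps_1,\eps_2$ be indeterminates, and let $J_\lambda$ be the integral Jack
symmetric functions \cite{Mac,St} with parameter $\alpha=-\eps_2/\eps_1$. Their
structure constants
\[
J_\mu J_\nu=\sum_\gamma c_{\mu\nu}^{\gamma}\,J_\gamma
\]
are the Jack Littlewood-Richardson (LR) coefficients. The homogeneous functions
$j_\lambda$ of \cite{Mi23} are $(-\eps_1)^{|\lambda|}J_\lambda$ written in rescaled
generators, so they have the same structure constants. A box $s=(s_1,s_2)$, with
row $s_1$ and column $s_2$ counted from zero, has content
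$[s]=s_1\eps_1+s_2\eps_2$. Put $\varpi_\lambda=\prod_{s\in\lambda,\,s\ne(0,0)}[s]$ and
\[
N(u)=\frac{u\,(u-\eps_1-\eps_2)}{(u-\eps_1)(u-\eps_2)},\qquad
T_{\mu\star\nu}(u)=\prod_{s\in\mu,\;t\in\nu}N(u-[s]-[t]).
\]
We give a new proof of the following theorem of Mickler \cite{Mi23}.

\begin{mainresult}[Theorem \ref{thm:main}]
For all partitions $\mu,\nu$,
\begin{equation}\label{eq:main}
\sum_{\gamma\supseteq\mu\cup\nu}c_{\mu\nu}^{\gamma}\,
\frac{\varpi_\gamma}{\varpi_\mu\varpi_\nu}
\sum_{s\in\gamma/(\mu\cup\nu)}\frac1{u-[s]}=T_{\mu\star\nu}(u)-1
\end{equation}
as rational functions of $u$, where $\mu\cup\nu$ is the union of the two diagrams.
\end{mainresult}

When $\mu$ is a single box, this is Kerov's form of the Pieri rule \cite{Ke}.
Applications of the general case to a conjecture of Stanley are given in
\cite{AM}. We reach \eqref{eq:main} through a reformulation which is also due to
Mickler.

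\begin{interpretation}[Theorem \ref{thm:eval}]
Put $\hJ_\lambda=J_\lambda/\varpi_\lambda$, and let $\Delta$ be the linear map with
$\Delta(\hJ_\lambda)=\sum_{s\in\lambda}(u-[s])^{-1}$. In the normalization
$\eps_1=-1$, $\eps_2=\alpha$, all nonempty $\mu,\nu$ satisfy
\[
\Delta(\hJ_\mu\hJ_\nu)=T_{\mu\star\nu}(u)-1.
\]
\end{interpretation}

The proof in \cite{Mi23} rests on the spectral theory \cite{MM} of the
Nazarov-Sklyanin Lax operator \cite{NS}, and computes three traces of elements
built from products of its eigenfunctions. In \cite[Theorem 6.2]{Mi26} that
argument is carried over to Macdonald functions. The same paper contains a
second route. A two-parameter identity \cite[Theorem 1.3 and \S7]{Mi26} is shown
to be equivalent to a product formula of Warnaar, and the Macdonald version of
\eqref{eq:main} is a limit of it. A further limit leads to the Jack case.

The proof below needs no Lax operator, Macdonald functions or limits, and it
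does not assume any formula for a general product $J_\mu J_\nu$. Its idea is to use
operators $Q_a$ that add one box to a Jack function and also obey the Leibniz rule
\[
Q_{a+b}(fg)=(Q_af)\,g+f\,(Q_bg).
\]
The map $\Delta$ annihilates the image of $Q_u$. Hence, when $a+b=u$, one can
integrate by parts in $\Delta(fg)$, trading $Q_a$ on the first factor for $-Q_b$
on the second. A two-line computation shows that $T_{\mu\star\nu}(u)-1$ obeys the
same rule. Moving boxes across in this way reduces the theorem to the one-box case.

Several ingredients have appeared before. Lassalle \cite[\S3]{La} combines the
Pieri rule with its Laplace-Beltrami commutator, as we do in Lemma
\ref{lem:action}. That these two operators generate multiplication by every
power sum is familiar from the algebra $\mathrm{SH}^c$ of Schiffmann-Vasserot
\cite{SV}. The hatted normalization, the one-box recursion for $T_{\mu\star\nu}$,
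and the final removal of the boxes of $\mu\cup\nu$ are taken from \cite{Mi23}.
The invariance argument of Theorem \ref{thm:eval} is, to our knowledge, new.

\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes notation and states the two classical results
that we quote. Section \ref{sec:Q} introduces the operators $Q_a$, and Section
\ref{sec:forms} proves the Main Result. Section \ref{sec:two}, which that proof
does not use, applies the same argument to the Jack case of the two-parameter
identity.

\section{Preliminaries}\label{sec:prelim}

\subsection{Partitions and Symmetric Functions}

If $\mu$ or $\nu$ is empty, both sides of \eqref{eq:main} are zero. Otherwise both
are homogeneous of degree zero in $(u,\eps_1,\eps_2)$. We therefore lose nothing
by taking, from now on,
\[
\eps_1=-1,\qquad \eps_2=\alpha,\qquad [s]=[s_1,s_2]=\alpha s_2-s_1,
\]
with $\alpha$ an indeterminate. Distinct boxes then have distinct contents.

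We identify $\lambda$ with its set of boxes $(i,j)$, where $i\ge0$ and
$0\le j<\lambda_{i+1}$. Let $\addset_\lambda$ be the set of boxes that can be added
to $\lambda$, and write $\lambda+s$ for the result of adding $s$. Let
$\outset_\lambda$ be the set of points $r+(1,1)$ with $r$ a removable box. Thus
$|\addset_\lambda|=|\outset_\lambda|+1$.

Let $\BK=\BC(\alpha,u)$, and let $\Lambda=\BK[p_1,p_2,\dots]$ be the ring of
symmetric functions, where $p_k=\sum_ix_i^k$. The ideal $\Lambda^+$ generated by the
$p_k$ has the basis $\{\hJ_\lambda:\lambda\ne\emptyset\}$, and $\hJ_{(1)}=p_1$.

\subsection{Spectral Factors and Transition Measures}

Put $T_\lambda(u)=\prod_{s\in\lambda}N(u-[s])$. For $s\in\addset_\lambda$, put
\[
\tau_\lambda^s=\frac{\prod_{t\in\outset_\lambda}([s]-[t])}
{\prod_{t\in\addset_\lambda,\,t\ne s}([s]-[t])},\qquad
\htau_\lambda^s=[s]\,\tau_\lambda^s .
\]
The $\tau_\lambda^s$ form Kerov's transition measure. The next lemma is standard
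(compare \cite[\S\S2, 5]{Ke}), and we include its proof.

\begin{lemma}\label{lem:tau}
With all sums taken over $s\in\addset_\lambda$, we have
\begin{gather}
T_\lambda(u)=\sum_s\frac{u\,\tau_\lambda^s}{u-[s]}
=1+\sum_s\frac{\htau_\lambda^s}{u-[s]},\label{eq:poles}\\
\sum_s\tau_\lambda^s=1,\qquad \sum_s\htau_\lambda^s=0,\qquad
\sum_s[s]\,\htau_\lambda^s=\alpha|\lambda|.\label{eq:moments}
\end{gather}
\end{lemma}

\begin{proof}
Let $\lambda$ have $\ell$ rows. The product defining $T_\lambda$ telescopes along
each row, and then along each block of equal rows:
\[
\frac{T_\lambda(u)}{u}
=\frac1{u-[\ell,0]}\prod_{i=1}^{\ell}\frac{u-[i,\lambda_i]}{u-[i-1,\lambda_i]}
=\frac{\prod_{t\in\outset_\lambda}(u-[t])}{\prod_{s\in\addset_\lambda}(u-[s])}.
\]
Partial fractions give the first equality in \eqref{eq:poles}. Since
\begin{equation}\label{eq:N}
N(u)=1+\frac{\alpha}{(u+1)(u-\alpha)},
\end{equation}
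we have $T_\lambda(u)=1+\alpha|\lambda|u^{-2}+O(u^{-3})$ at infinity. Comparing
coefficients gives \eqref{eq:moments}, and $\sum_s\tau_\lambda^s=1$ gives the
second equality in \eqref{eq:poles}.
\end{proof}

\subsection{Jack Functions}

We quote two facts. The first is the one-box case of Stanley's Pieri rule
\cite[Theorem 6.1]{St}, with the common hook factors cancelled.

\begin{proposition}[Kerov {\cite[(6.1) and Lemma 7.2]{Ke}}]\label{prop:pieri}
For every partition $\lambda$,
\[
p_1J_\lambda=\sum_{s\in\addset_\lambda}\tau_\lambda^s\,J_{\lambda+s}.
\]
\end{proposition}

Kerov writes this in terms of $P_\lambda$, which is $\varphi(\lambda)J_\lambda$ in
his notation.

\begin{proposition}[Stanley {\cite[Theorem 3.1]{St}}]\label{prop:LB}
In $n\ge|\lambda|$ variables, with $\partial_i=\partial/\partial x_i$, the polynomial
$J_\lambda$ is an eigenfunction of the Laplace-Beltrami operator
\[
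D=\frac\alpha2\sum_ix_i^2\partial_i^2+\sum_{i\ne j}\frac{x_i^2}{x_i-x_j}\,\partial_i
\]
with eigenvalue $\sum_{s\in\lambda}([s]+n-1)$.
\end{proposition}

\section{Box-Adding Operators}\label{sec:Q}

\begin{definition}
Let $\delta$ be the $\BK$-linear derivation of $\Lambda$ with
$\delta p_k=\alpha k\,(p_{k+1}-p_k)$. For $a\in\BK$, define
\[
Q_af=\delta f-a\,p_1f.
\]
\end{definition}

Each $Q_a$ preserves $\Lambda^+$. Because $\delta$ is a derivation,
\begin{equation}\label{eq:leibniz}
Q_{a+b}(fg)=(Q_af)\,g+f\,(Q_bg).
\end{equation}

\subsection{Action on Jack Functions}

\begin{lemma}\label{lem:action}
For every partition $\lambda$,
\begin{equation}\label{eq:QJ}
Q_aJ_\lambda=\sum_{s\in\addset_\lambda}([s]-a)\,\tau_\lambda^s\,J_{\lambda+s}
-\alpha|\lambda|\,J_\lambda .
\end{equation}
For $\lambda\ne\emptyset$, it follows that
\begin{equation}\label{eq:QJhat}
Q_a\hJ_\lambda=\sum_{s\in\addset_\lambda}([s]-a)\,\htau_\lambda^s\,
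\bigl(\hJ_{\lambda+s}-\hJ_\lambda\bigr).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to check \eqref{eq:QJ} in $n>|\lambda|$ variables, where $\delta$ acts
as $\alpha\sum_i(x_i^2-x_i)\partial_i$. Since
$\sum_{i\ne j}x_i^2/(x_i-x_j)=(n-1)p_1$, we have
\[
Dp_1-p_1D=\alpha\sum_ix_i^2\partial_i+(n-1)p_1 .
\]
Apply this to $J_\lambda$. By Propositions \ref{prop:pieri} and \ref{prop:LB}, the
left side gives $\sum_s([s]+n-1)\tau_\lambda^sJ_{\lambda+s}$. Hence
$\alpha\sum_ix_i^2\partial_iJ_\lambda=\sum_s[s]\tau_\lambda^sJ_{\lambda+s}$.
Subtracting $\alpha\sum_ix_i\partial_iJ_\lambda=\alpha|\lambda|J_\lambda$ and
$ap_1J_\lambda$ gives \eqref{eq:QJ}.

For \eqref{eq:QJhat}, divide by $\varpi_\lambda$. Then use
$\varpi_{\lambda+s}=[s]\varpi_\lambda$, and
$\alpha|\lambda|=\sum_s([s]-a)\htau_\lambda^s$ from \eqref{eq:moments}.
\end{proof}

\subsection{Stable Subspaces}

\begin{lemma}\label{lem:stable}
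A subspace $S\subseteq\Lambda$ that is stable under every $Q_a$ is an ideal. If it
contains $p_1$, then it contains $\Lambda^+$.
\end{lemma}

\begin{proof}
The subspace is stable under $Q_0=\delta$ and under $Q_0-Q_1$, which is
multiplication by $p_1$. The identity
\[
p_{k+1}f=p_kf+\frac{\delta(p_kf)-p_k\,\delta f}{\alpha k}
\]
shows by induction that $p_kS\subseteq S$ for all $k$, so $S$ is an ideal. If
$p_k\in S$, then $p_{k+1}=p_k+\delta p_k/(\alpha k)\in S$. This gives the second
claim.
\end{proof}

\section{Invariant Forms}\label{sec:forms}

\subsection{The Evaluation Map}

Recall that $\Delta:\Lambda^+\to\BK$ is the $\BK$-linear map with
$\Delta(\hJ_\lambda)=\sum_{s\in\lambda}(u-[s])^{-1}$.

\begin{theorem}\label{thm:eval}
For nonempty partitions $\mu,\nu$, we have
$\Delta(\hJ_\mu\hJ_\nu)=T_{\mu\star\nu}(u)-1$.
\end{theorem}

\begin{proof}
Define two $\BK$-bilinear forms on $\Lambda^+$ by
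\[
L(f,g)=\Delta(fg),\qquad R(\hJ_\mu,\hJ_\nu)=T_{\mu\star\nu}(u)-1 .
\]
Call a bilinear form $B$ \emph{invariant} if
\begin{equation}\label{eq:inv}
B(Q_af,g)+B(f,Q_bg)=0\qquad\text{whenever } a+b=u .
\end{equation}

\emph{The form $L$ is invariant.} We have
$\Delta(\hJ_{\lambda+s}-\hJ_\lambda)=(u-[s])^{-1}$, so \eqref{eq:QJhat} and
\eqref{eq:moments} give
\[
\Delta(Q_u\hJ_\lambda)=-\sum_s\htau_\lambda^s=0 .
\]
Thus $\Delta(Q_u(fg))=0$. By \eqref{eq:leibniz}, this is \eqref{eq:inv} for $L$.

\emph{The form $R$ is invariant.} Adding a box $s$ to $\mu$ multiplies
$T_{\mu\star\nu}(u)$ by $T_\nu(u-[s])$. So by \eqref{eq:poles},
\[
R(\hJ_{\mu+s}-\hJ_\mu,\hJ_\nu)
=T_{\mu\star\nu}(u)\sum_{t\in\addset_\nu}\frac{\htau_\nu^t}{u-[s]-[t]},
\]
and likewise with $\mu$ and $\nu$ exchanged. By \eqref{eq:QJhat},
\[
R(Q_a\hJ_\mu,\hJ_\nu)+R(\hJ_\mu,Q_b\hJ_\nu)
=T_{\mu\star\nu}(u)\sum_{s\in\addset_\mu}\sum_{t\in\addset_\nu}
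\htau_\mu^s\,\htau_\nu^t\,\frac{([s]-a)+([t]-b)}{u-[s]-[t]} .
\]
When $a+b=u$ the fraction equals $-1$, and the sum vanishes by
\eqref{eq:moments}.

\emph{The two forms agree.} Let $S$ be the space of $f\in\Lambda^+$ such that
$(L-R)(f,g)=0$ for all $g\in\Lambda^+$. If $f\in S$, then
\[
(L-R)(Q_af,g)=-(L-R)(f,Q_{u-a}g)=0,
\]
so $S$ is stable under every $Q_a$. By Proposition \ref{prop:pieri} and
\eqref{eq:moments}, $p_1\hJ_\nu=\sum_t\htau_\nu^t(\hJ_{\nu+t}-\hJ_\nu)$. Hence
\[
L(p_1,\hJ_\nu)=\sum_t\frac{\htau_\nu^t}{u-[t]}=T_\nu(u)-1=R(p_1,\hJ_\nu),
\]
that is, $p_1\in S$. Lemma \ref{lem:stable} now gives $S=\Lambda^+$.
\end{proof}

\subsection{Main Theorem}

\begin{theorem}\label{thm:main}
The identity \eqref{eq:main} holds for all partitions $\mu,\nu$.
\end{theorem}

\begin{proof}
We may assume that $\mu$ and $\nu$ are nonempty. Put
$\hat c_{\mu\nu}^{\gamma}=c_{\mu\nu}^{\gamma}\varpi_\gamma/(\varpi_\mu\varpi_\nu)$,
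which lies in $\BC(\alpha)$. Theorem \ref{thm:eval} reads
\begin{equation}\label{eq:full}
\sum_\gamma\hat c_{\mu\nu}^{\gamma}\sum_{s\in\gamma}\frac1{u-[s]}
=T_{\mu\star\nu}(u)-1 .
\end{equation}
By \eqref{eq:QJ}, the span of the $J_\gamma$ with $\gamma\supseteq\nu$ is stable
under every $Q_a$. It is therefore an ideal, by Lemma \ref{lem:stable}, and so
contains $J_\mu J_\nu$. The same holds with $\mu$ in place of $\nu$. Thus only
partitions $\gamma\supseteq\mu\cup\nu$ occur in \eqref{eq:full}.

By \eqref{eq:N}, the right side of \eqref{eq:full} is $O(u^{-2})$ at infinity.
The coefficient of $u^{-1}$ on the left is
$(|\mu|+|\nu|)\sum_\gamma\hat c_{\mu\nu}^\gamma$, so
$\sum_\gamma\hat c_{\mu\nu}^{\gamma}=0$. Each box of $\mu\cup\nu$ lies in every
$\gamma$ that occurs, so its total contribution to \eqref{eq:full} is zero.
Deleting these boxes gives \eqref{eq:main}.
\end{proof}

\begin{example}
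For $\mu=\nu=(2)$,
\[
T_{\mu\star\nu}(u)=\frac{u(u-\alpha)(u-2\alpha+1)(u-3\alpha+1)}
{(u+1)(u-\alpha+1)(u-2\alpha)(u-3\alpha)} .
\]
The box $(0,3)$ lies only in $\gamma=(4)$, and
$\varpi_{(4)}/\varpi_{(2)}^2=6\alpha$. The residue at $u=3\alpha$ therefore gives
\[
c_{(2)(2)}^{(4)}=\frac{1+\alpha}{(1+2\alpha)(1+3\alpha)} .
\]
This agrees with the coefficients of $x_1^4$ in $J_{(2)}^2$ and $J_{(4)}$, which are
$(1+\alpha)^2$ and $(1+\alpha)(1+2\alpha)(1+3\alpha)$.
\end{example}

\section{Two Parameters}\label{sec:two}

The same operators prove the Jack case of \cite[Theorem 1.3]{Mi26}, which is the
stronger statement behind the route through Warnaar's formula. We do not treat
the Macdonald case. Enlarge $\BK$ to $\BC(\alpha,y,z)$ with $u=y+z$. Put
$F(w)=(w-y)(w-z)$, and define a linear map $\kappa:\Lambda\to\BK$ by
\[
\kappa(J_\lambda)=\prod_{s\in\lambda}\frac{F([s])}{[s]-u}.
\]

\begin{theorem}
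For all partitions $\mu,\nu$, we have
$\kappa(J_\mu J_\nu)=\kappa(J_\mu)\,\kappa(J_\nu)\,T_{\mu\star\nu}(u)$.
\end{theorem}

\begin{proof}
Let $L$ and $R$ be the bilinear forms on $\Lambda$ whose values at $(J_\mu,J_\nu)$ are
the left and right sides. We claim that both satisfy
\begin{equation}\label{eq:inv2}
B(Q_af,g)+B(f,Q_bg)=yz\,B(f,g)\qquad\text{whenever } a+b=u .
\end{equation}
By \eqref{eq:moments}, $\sum_s\tau_\lambda^sF([s])=yz+\alpha|\lambda|$. So
\eqref{eq:QJ} gives $\kappa\circ Q_u=yz\,\kappa$, and \eqref{eq:inv2} for $L$
follows from \eqref{eq:leibniz}.

For $R$, the first equality in \eqref{eq:poles} gives
\[
R(J_{\mu+s},J_\nu)=R(J_\mu,J_\nu)\,F([s])\sum_t\frac{\tau_\nu^t}{[s]+[t]-u}.
\]
By \eqref{eq:QJ}, the left side of \eqref{eq:inv2} at $(J_\mu,J_\nu)$ is therefore
$R(J_\mu,J_\nu)$ times
\[
\sum_{s,t}\tau_\mu^s\tau_\nu^t\,
\frac{([s]-a)F([s])+([t]-b)F([t])}{[s]+[t]-u}-\alpha(|\mu|+|\nu|).
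\]
Since $F([s])-F([t])=([s]-[t])([s]+[t]-u)$, the fraction equals
$([s]-a)([s]-[t])+F([t])$. By \eqref{eq:moments}, the whole expression equals
$yz$, which proves the claim.

The space of $f$ with $(L-R)(f,\cdot)=0$ is thus stable under every $Q_a$, and it
contains $1$. By Lemma \ref{lem:stable} it is all of $\Lambda$.
\end{proof}

\end{document}
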